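\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathsf T}
\newcommand{\w}{\mathsf w}
\newcommand{\s}{\mathsf s}
\newcommand{\PP}{\mathbf P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Vorticity convergence without regularization]{Vorticity convergence from Boltzmann to 2D incompressible Euler equations without regularization of the data}
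\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible Euler limit of the hard-sphere Boltzmann equation on $\T^2$, with Mach number $\e$ and Knudsen number $\kappa\e$. For vorticity in $L^\pp$, $\pp>2$, we start from the local Maxwellian of the rough velocity itself. We prove existence on any fixed time interval and strong convergence of the kinetic vorticity whenever $\e^{c(\pp-2)}\le\kappa\to0$. For bounded or exponentially integrable vorticity, $\kappa\ge\exp(-\e^{-c})$ suffices. The latter range is also reached for every $\pp\ge1$, and for vortex sheets, after regularization at the scale $\e^c$. For $2<\pp<8/3$ we show that an algebraic lower bound on $\kappa$ is necessary for convergence of the distribution function in $W^{1,\pp}$.
\end{abstract}
\maketitle

\noindent\textit{\textbf{Introduction. }}A gas of hard spheres with Mach number $\e$ and Reynolds number $1/\kappa$ is governed by
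\begin{equation}\label{B}
\e\p_tF+v\cdot\nabla_xF=\frac1{\kappa\e}Q(F,F),\qquad (x,v)\in\T^2\times\R^3 .
\end{equation}
Here $Q$ is the symmetric bilinear hard-sphere collision operator and $\delta=\kappa\e$ is the Knudsen number. We write
\[
M_{\rho,U,\Theta}=\rho(2\pi\Theta)^{-3/2}e^{-|v-U|^2/2\Theta},\qquad \mu=M_{1,0,1},\qquad \underline v=(v_1,v_2).
\]
As $\e,\kappa\to0$, the kinetic velocity $u_B^\e=\e^{-1}\int\underline vF\,dv$ and the kinetic vorticity $\omega_B^\e=\curl u_B^\e$ should approach a solution of
\begin{equation}\label{Eu}
\p_t\omega+u\cdot\nabla\omega=0,\qquad u=\mathbf b*\omega,
\end{equation}
where $\mathbf b$ is the periodic Biot--Savart kernel. A solution is \emph{Lagrangian} if $\omega$ is constant along the regular Lagrangian flow of $u$.

For regular flows the limit was justified by expansions \cite{DEL,JK} and by relative entropy \cite{SR}. Both methods pay the factor $\exp\int\|\nabla u\|_\infty dt$. Kim and La \cite{KL} obtained strong convergence of the vorticity for $\omega_0\in L^\pp$, $1\le\pp<\infty$. They assume $\e\ll\kappa^2$, and they mollify $\omega_0$ at a scale $\beta$ so large that an iterated exponential of $\beta^{-2/\pp}$ is dominated by $\kappa^{-1/4}$. Bae and Kim \cite{BK} work in $\R^2$ without an expansion. They allow acoustic waves and temperature fluctuations, and reach renormalized and Delort solutions. Their estimates are in high Sobolev norms and grow like a triple exponential of $t\|\omega_0^\e\|_\infty$, so a rough vorticity again enters through very slow approximations. Slow approximation is also used in the axisymmetric theory \cite{BCK}, and slowly growing norms are assumed in the low Mach number limit with unbounded vorticity \cite{Has}. These results do not describe the gas that starts from the rough flow itself.

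\subsubsection*{\textbf{A. Main Theorems}}
Below, $c_0>0$ is an absolute constant, $T>0$ is arbitrary, and $\kappa=\kappa(\e)\to0$.

\begin{theorem}[Informal statement of Theorem \ref{T1}: Strong Convergence]
Let $\omega_0\in L^\pp$, $2<\pp<\infty$, and $\kappa\ge\e^{c_0(\pp-2)}$. The solution of \eqref{B} with $F(0)=M_{1,\e u_0,1}$ exists on $[0,T]$. Along subsequences, $\omega^\e_B$ converges in $C([0,T];L^\pp)$ to a Lagrangian solution of \eqref{Eu}, and $(F-\mu)/(\e\sqrt\mu)$ converges in $W^{1,\pp}_xL^2_v$.

The range $\kappa\ge\exp(-\e^{-c_0})$ is allowed if $\omega_0$ is exponentially integrable. It is also allowed for all $\pp\ge1$ if $\omega_0$ is mollified at a scale $\beta\to0$ with $\beta\ge\e^{c_0}$. In that setting vortex sheets of one sign lead to Delort solutions.
\end{theorem}

Thus every scaling $\kappa=\e^q$, $0<q<\infty$, is covered for vortex patches and for the localized Yudovich classes of \cite{KL}, with no regularization.

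\begin{theorem}[Informal statement of Theorem \ref{T2}: Rate of Convergence]
For bounded $\omega_0$ the velocity converges at a rate algebraic in $\e$ and $\kappa$. So does the vorticity if $\omega_0$ also has some Besov regularity.
\end{theorem}

One would like to drop the relation between $\kappa$ and $\e$ altogether. This is impossible.

\begin{theorem}[Informal statement of Theorem \ref{T3}: Necessity of a Lower Bound]
For $2<\pp<8/3$ there are $\omega_0\in L^\pp$ and $q_1<\infty$ such that, if $\kappa\le\e^{q_1}$, the perturbation $(F-\mu)/\sqrt\mu$ does not even stay small in $W^{1,\pp}_xL^2_v$.
\end{theorem}

\begin{remark}
We do not determine the critical power of $\e$, nor whether an algebraic bound is needed for $\pp\ge8/3$. Theorem \ref{T3} does not exclude convergence of the vorticity alone. For $\pp\le2$ the velocity may be unbounded, and we do not treat unregularized data. For $\pp=1$ we obtain the velocity in $L^s$, $s<2$, while \cite{KL} states $s=2$. Unlike \cite{BK}, we consider only well-prepared data of constant temperature.
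\end{remark}

\subsubsection*{\textbf{B. Novelties, difficulties and idea}}
The factor $\exp\int\|\nabla u\|_\infty dt$ reflects a possible instability, so we do not compare $F$ with a flow chosen in advance. We compare it with a viscous compressible flow whose low modes are \emph{nudged} toward the momentum of $F$. The feedback removes the growth at low frequencies and viscosity removes it at high frequencies. The remainder is then of size about $\e\delta$, and the feedback is too weak to affect the vorticity. Feedback of this kind comes from data assimilation \cite{AOT}.

When $\kappa\ll\e^2$, viscosity is too weak for our control of the sound waves. We show that they remain small in $H^2$, although the velocity has only one derivative. This uses a good unknown and a modified energy, in the spirit of \cite{Sh,HITW}.

Finally, sound waves lose derivatives in $L^\pp$. We therefore localize the energy estimate at frequency $\lambda$ to the distance $(\delta\lambda^2)^{-1}$ that such a wave travels before it is damped. The loss is $(\delta\lambda)^{2/\pp-1}$, and the Chapman--Enskog expansion gains $\delta\lambda$.

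\subsubsection*{Notations}
Planar vectors are viewed in $\R^3$ when needed. We write $Y^\perp=(-Y_2,Y_1)$ and $\curl=\nabla^\perp\cdot$. Initial vorticities have mean zero. With $\nu\sim1+|v|$ the collision frequency,
\[
|f|_0=\|f\|_{L^2_v},\quad |f|_\pm=|\nu^{\pm1/2}f|_0,\quad \|f\|_s=\|f\|_{L^s_xL^2_v},\quad\|f\|_{s,\pm}=\|\nu^{\pm1/2}f\|_s,
\]
\[
\|f\|_{W^{1,s}}=\|f\|_s+\|\nabla_xf\|_s,\qquad \|f\|_X=\sup_ve^{|v|^2/8}\|f(\cdot,v)\|_{W^{1,r}(\T^2)},
\]
where $r>2$ is fixed below. The multiplier $P_{\le\lambda}$ is the dilate of a fixed smooth radial cutoff; its symbol is $1$ for $|\xi|\le\lambda$ and $0$ for $|\xi|\ge2\lambda$. We put $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\in2^{\mathbb Z}/\delta$, and $J=P_{\le1/\delta}$. In Sections 1 and 2 we use the time $\tau=t/\e$, with $\TT=\p_\tau+v\cdot\nabla_x$ and $\p=(\p_\tau,\nabla_x)$.

\section{Approximation by a nudged compressible flow}

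\subsection{Standing assumptions}
Fix $T>0$ and $2<r<\infty$, and put
\[
\gamma=\min\{1-2/r,\,1/2\},\qquad K=\e^{-\sigma\gamma},\qquad n=\log(1/\delta).
\]
We take $F(0)=M_{1,\e u_0,1}$ with $u_0=\mathbf b*\omega_0$. Here $\omega_0$ may depend on $\e$, $\kappa\le1$, and
\begin{equation}\label{H}
\kappa^{-1/p}\le K\quad\text{and}\quad\|\omega_0\|_p\le K\qquad\text{for some }p\in[r,K].
\end{equation}
Then $n\le K^2$. Constants in $\lesssim$ depend only on $r$ and $T$. We write $A\preceq B$ if $A\lesssim K^CB$ with an \emph{absolute} exponent $C$. Finitely many such exponents occur, and none depends on $\sigma$. We fix the absolute constant $\sigma>0$ so that $K^C\le\e^{-\gamma/100}$ for all of them. Throughout, $\e\le\e_0(r,T)$.

With $F=\mu+\sqrt\mu f$, equation \eqref{B} becomes
\begin{equation}\label{feq}
\TT f+\delta^{-1}Lf=\delta^{-1}\Gamma(f,f),
\end{equation}
where $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and $L=-2\Gamma(\sqrt\mu,\cdot)=\nu-\mathbf K$. Let $\PP$ be the orthogonal projection onto $\cN=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$. We use the following standard facts \cite{CIP,Gl,Guo}. The operator $\Gamma$ takes values in $\cN^\perp$, we have $\langle Lg,g\rangle\gtrsim|g|_+^2$ on $\cN^\perp$, and
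\begin{equation}\label{Gam}
|\Gamma(f,g)|_-\lesssim|f|_+|g|_0+|f|_0|g|_+,\qquad\|\nu^{-1}\Gamma(f,g)\|_X\lesssim\|f\|_X\|g\|_X .
\end{equation}
The second bound is the usual weighted bound combined with the algebra property of $W^{1,r}$. The kernel $\mathbf k$ of $\mathbf K$ is continuous off the diagonal, and
\begin{equation}\label{ker}
\mathbf k_*:=|\mathbf k(v,v')|e^{(|v|^2-|v'|^2)/8}\lesssim\frac{e^{-c|v-v'|^2}}{|v-v'|},\qquad\int\mathbf k_*\,dv'\lesssim\frac1{1+|v|}.
\end{equation}
By the usual iteration, nonnegative data with $\|f(0)\|_X$ small give a unique small nonnegative solution for $\tau\le c\delta$, with $\|f\|_X\lesssim\|f(0)\|_X$. By a \emph{solution} we mean one with $f$ bounded in $X$. This regularity justifies the energy identities below.

For $M=M_{\rho,U,\Theta}$ near $\mu$ and $\tilde v=(v-U)/\sqrt\Theta$, let $G$ be the Chapman--Enskog corrector. It is defined by $G/\sqrt\mu\in\cN^\perp$ and
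\begin{equation}\label{CE}
2Q(M,G)=M\Big[\big(\tilde v\otimes\tilde v-\tfrac13|\tilde v|^2I\big):\nabla U+\tfrac12(|\tilde v|^2-5)\,\tilde v\cdot\frac{\nabla\Theta}{\sqrt\Theta}\Big].
\end{equation}
The function $G/\sqrt\mu$ is linear in $(\nabla U,\nabla\Theta)$. Its coefficients are smooth in $(\rho,U,\Theta)$ and are $O(e^{-|v|^2/8})$ together with their derivatives. Its stress and heat flux are
\[
\Sigma=-\eta(\Theta)\big(\nabla U+\nabla U^T-\tfrac23\dv U\,I\big),\qquad\mathbf q=-k(\Theta)\nabla\Theta,
\]
with smooth positive $\eta$ and $k$.

\subsection{The nudged system}
Put
\[
\Theta(h)=1+\tfrac25h,\qquad\rho(h)=\Theta^{3/2},\qquad b(h)=\tfrac53\Theta,\qquad\zeta(h)=\eta(\Theta)/\rho,
\]
\[
\alpha=\tfrac23\eta(1)+\tfrac2{15}k(1),\qquad c_1=\tfrac35\alpha,\qquad c_2=\tfrac25\alpha-\tfrac4{15}k(1).
\]
For $m=(h,U)$ write $D=\p_\tau+U\cdot\nabla$, $d=\dv U$ and $\Omega=\curl U$. We solve
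\begin{equation}\label{model}
\begin{split}
Dh+bd&=\alpha\delta\Delta h,\\
DU+\nabla h&=\delta V+\ff,\qquad V=\nabla^\perp(\zeta\Omega)+\alpha\nabla d,\qquad m(0)=(0,\e Ju_0).
\end{split}
\end{equation}
To define $\ff$, let $\bar m=Jm$ and $M=M_{\rho(\bar h),\bar U,\Theta(\bar h)}$. Let $G$ be the corrector of $M$, and let $H=\bar d\,(c_1\p_\rho M+c_2\p_\Theta M)$. We expand
\begin{equation}\label{exp}
F=F^a+\sqrt\mu f_R,\qquad F^a=M+\delta(G+H),
\end{equation}
and set
\[
\ff=\e K^{20}\,\mathbb P_\Lambda j,\qquad j=\int\underline v\sqrt\mu f_R\,dv,\qquad\Lambda=K^{11}\kappa^{-1/2}.
\]
Here $\mathbb P_\Lambda$ is the orthogonal projection onto $|\xi|\le\Lambda$. Note that $J\ff=\ff$.

Given $F$, \eqref{model} is a quasilinear parabolic system with a smoothing nonlocal term. Its solution is smooth in $x$. It continues as long as $F$ exists, $h$ is small and $\|m\|_{H^4}$ is bounded. Define
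\[
\cA=\|h\|_{H^2}+\|d\|_{H^1}+\Big|\int U\Big|,\qquad\fa=\|\nabla m\|_\infty+\e,\qquad\fc=\|\nabla^2m\|_2+\e .
\]
Until Proposition \ref{main} we work on an interval $[0,\tau_*]\subset[0,T/\e]$ on which
\begin{equation}\label{A}
\|\Omega\|_p\le\e K^2,\qquad\cA\le\e^{1+\gamma/2},\qquad\|f_R\|_2\le\delta\e^{3/4},\qquad\|f\|_X\le\e^{3/4}.
\end{equation}
Time integrals and suprema are taken over this interval. By \eqref{A} and Bernstein's inequality,
\begin{equation}\label{force}
\|m\|_{W^{1,r}}\preceq\e,\qquad\|\ff\|_{H^2}+\|\ff\|_{W^{1,\infty}}\lesssim\Lambda^2\e K^{20}\delta\e^{3/4}\le\e^{5/2}.
\end{equation}

\subsection{Bounds for the vorticity}
The vorticity $\Omega$ solves
\begin{equation}\label{FP}
\p_\tau\varphi+\dv(U\varphi)=\delta\Delta(\zeta\varphi)+\mathsf f
\end{equation}
with $\mathsf f=\curl\ff$. When $\mathsf f=0$, this equation preserves nonnegativity and contracts $L^1$.

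\begin{lemma}\label{L1}
We have $\|m\|_{H^4}\le\delta^{-C}$. For $1\le s\le K^2$, solutions of \eqref{FP} satisfy
\begin{equation}\label{Ls}
\|\varphi(\tau)\|_s\le(1+\e^{\gamma/4})\Big(\|\varphi(0)\|_s+\int\|\mathsf f\|_s\,d\tau\Big).
\end{equation}
Moreover $\|\Omega\|_p\lesssim\e K$, $\|\nabla m\|_r\lesssim\e(1+\|\omega_0\|_r)$, and
\begin{equation}\label{abounds}
\sup\fa\preceq\e^\gamma,\qquad\int\fa^2\,d\tau\lesssim\e K^{10},\qquad\int\fa\,d\tau\preceq1,\qquad\delta\int\fc^2\,d\tau\preceq\e^2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\|m\|_\infty$ is small, Moser's inequalities give
\[
\frac d{d\tau}\|\nabla^4m\|_2^2+c\delta\|\nabla^5m\|_2^2\lesssim\|m\|_{H^4}\|m\|_{H^5}+\delta\|m\|_\infty\|m\|_{H^5}^2+\|\ff\|_{H^4}\|m\|_{H^4}.
\]
Using $\|m\|_{H^4}\lesssim\|m\|_2^{1/5}\|m\|_{H^5}^{4/5}$, we get $\frac d{d\tau}\|\nabla^4m\|_2^2\le\delta^{-C}$. This proves the first claim.

That crude bound is used only through the following inequalities. The second follows by cutting frequencies at a large power of $1/\delta$. The third follows from the first by duality and interpolation.
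\begin{equation}\label{log}
\begin{aligned}
\|\varphi\|_n&\lesssim\sqrt n\,\|\varphi\|_{H^1},\\
\|\varphi\|_\infty&\lesssim\|\varphi\|_n+\delta^{10}&&\text{if }\|\varphi\|_{H^2}\le\delta^{-C},\\
\|\varphi\|_{H^{-1}}&\lesssim\sqrt n\,(\|\varphi\|_1+\delta^{10})&&\text{if }\|\varphi\|_2\le\delta^{-C}.
\end{aligned}
\end{equation}
In particular $\|\nabla h\|_\infty+\|d\|_\infty\preceq\e^{1+\gamma/2}$. For $s\ge2$, \eqref{FP} gives
\[
\frac d{d\tau}\|\varphi\|_s^s+c\delta\big\|\nabla|\varphi|^{s/2}\big\|_2^2\le s\big(\|d\|_\infty+Cs\delta\|\nabla h\|_\infty^2\big)\|\varphi\|_s^s+s\|\mathsf f\|_s\|\varphi\|_s^{s-1}.
\]
This proves \eqref{Ls} for $s\ge2$, and interpolation with $s=1$ gives the other cases. The bounds for $\|\Omega\|_p$ and $\|\nabla m\|_r$ follow from \eqref{force}. The dissipation term with $s=2$ gives the bound for $\fc$.

By \eqref{log} and the Calder\'on--Zygmund inequality, $\fa\lesssim n\|\Omega\|_n+\e$. By \eqref{Ls} and Bernstein's inequality,
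\[
\|\Omega\|_n\lesssim\e K\delta^{-2/p}\le\e^\gamma K^3 .
\]
Finally, $\|\Omega\|_n^p\le\big\||\Omega|^{p/2}\big\|_n^2\lesssim n\big\||\Omega|^{p/2}\big\|_{H^1}^2$. The dissipation term with $s=p$ therefore gives $\int\|\Omega\|_n^p\,d\tau\lesssim n\delta^{-1}(C\e K)^p$. By H\"older's inequality in time,
\[
\int\|\Omega\|_n^2\,d\tau\lesssim\e\,n^{2/p}\kappa^{-2/p}K^2\le\e K^6 .
\]
The two integral bounds for $\fa$ follow.
\end{proof}

\subsection{Bounds for the acoustic part}

\begin{lemma}\label{L2}
We have
\[
\cA+\|\nabla h\|_\infty+\|d\|_\infty\preceq\e^{1+\gamma},\qquad\delta\int\|\nabla^2d\|_2^2\,d\tau\preceq\e^{2+2\gamma}.
\]
\end{lemma}
\begin{proof}
\textit{Step 1. Good unknowns.} Let $A_{ij}=\p_iU_j$, $S=\frac12(A+A^T)$ and $N=\tr A^2$. Define the matrix $B$ by $By=4Sy+\Omega y^\perp$. Let $\psi=\log\rho(h)$, so that $\nabla h=b\nabla\psi$, and let $\cQ=\nabla\Delta^{-1}\dv$. Put
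\[
z=\Delta h+N,\qquad Y=\cQ(B\nabla\psi),\qquad e=\nabla d+Y .
\]
From $D\nabla=\nabla D-A\nabla$ and $\Delta U=\nabla d+\nabla^\perp\Omega$ we obtain
\begin{align*}
DA&=-\nabla^2h-A^2+\nabla(\delta V+\ff),\\
Dd&=-z+\alpha\delta\Delta d+\dv\ff,\\
D\Delta h&=\Delta Dh-2S:\nabla^2h-(\nabla d+\nabla^\perp\Omega)\cdot\nabla h,\\
D\nabla\psi&=-\nabla d-A\nabla\psi+\alpha\delta\nabla(\Delta h/b),\\
\dv(B\nabla h)&=4S:\nabla^2h+(4\nabla d+\nabla^\perp\Omega)\cdot\nabla h .
\end{align*}
The last identity absorbs the term $\nabla^\perp\Omega\cdot\nabla h$, which we could not estimate. The result is
\begin{equation}\label{ze}
Dz+b\dv e-\alpha\delta\Delta z=R_1,\qquad De+\nabla z+(A+\cQ B)e-\alpha\delta\Delta e=R_2,
\end{equation}
where
\begin{align*}
R_1={}&\tfrac53\nabla h\cdot\nabla d-\tfrac23d\Delta h-\tfrac23\nabla h\cdot B\nabla\psi-2\tr A^3+2A_{ji}\p_i\ff_j+\delta(2A_{ji}\p_iV_j-\alpha\Delta N),\\
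R_2={}&(A+\cQ B)Y+[U\cdot\nabla,\cQ]B\nabla\psi-\cQ(BA\nabla\psi)+\nabla\dv\ff+\cQ((DB)\nabla\psi)\\
&+\alpha\delta\big(\cQ(B\nabla(\Delta h/b))-\Delta Y\big).
\end{align*}

\textit{Step 2. The errors.} Express $DB$ through $DA$, and write $(R_1,R_2)=R'+\delta R''$, where $\delta R''$ collects the terms with an explicit factor $\delta$. We use Calder\'on's commutator estimate \cite{CM},
\[
\|[U\cdot\nabla,\cQ]y\|_2\lesssim\|\nabla U\|_\infty\|y\|_2 .
\]
Every term of $R'$ is bounded in $L^2$ by a constant times
\[
(\|\nabla h\|_\infty+\|d\|_\infty)\cA+\fa^2\|\nabla m\|_2+\|\ff\|_{H^2}\preceq\e^{2+\gamma}+\e\fa^2 .
\]
We estimate $R''$ in $H^{-1}$. Note that $\|V\|_2\lesssim\fc$ and
\[
A_{ji}\p_iV_j=\p_i(A_{ji}V_j)-\nabla d\cdot V .
\]
Move a derivative in the same way in $\nabla V\,\nabla\psi$ and in $B\nabla(\Delta h/b)$. Each of these three terms is then the derivative of a function of $L^2$ norm $\lesssim\fa\fc$, plus a function of $L^1$ norm $\lesssim\cA\fc$. Also $\|\nabla N\|_2+\|\nabla Y\|_2\lesssim\fa\fc$. By \eqref{log} and \eqref{abounds},
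\begin{equation}\label{Rb}
\int\|R'\|_2\,d\tau\preceq\e^{1+\gamma},\qquad\delta\int\big(\|R''\|_{H^{-1}}^2+\|\nabla Y\|_2^2\big)\,d\tau\preceq\e^{2+2\gamma}.
\end{equation}

\textit{Step 3. Modified energy.} Let
\[
E=\int\Big(\frac{z^2}{2b}+\frac{|e|^2}2+\frac5b\,z\,U\cdot e\Big)dx\sim\|(z,e)\|_2^2 .
\]
Multiply \eqref{ze} by $(z+5U\cdot e)/b$ and by $e+5zU/b$. Since $e$ is a gradient,
\begin{align*}
-\int e\cdot(A+\cQ B)e&=-5\int e\cdot Se,\\
-\int(z+5U\cdot e)\dv e-\int\Big(e+\frac5bzU\Big)\cdot\nabla z&=5\int e\cdot Se-\frac52\int d|e|^2+\frac52\int z^2\dv\frac Ub .
\end{align*}
The terms containing $S$ cancel. The term $\int b^{-1}zU\cdot(A+\cQ B)e$ is $\preceq\e\fa E$. The terms in which $D$ falls on $U$ or $b$ are bounded by a constant times
\[
(\|\nabla h\|_\infty+\|d\|_\infty+\|\ff\|_\infty)E+\delta\fc\,\|(z,e)\|_4^2 ,
\]
and $\|(z,e)\|_4^2\lesssim E^{1/2}\|(z,e)\|_{H^1}$. Hence
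\[
E'+c\delta\|\nabla(z,e)\|_2^2\le\big(K^C(\e^{1+\gamma/2}+\e\fa)+C\delta\fc^2+C\delta\big)E+C\|R'\|_2E^{1/2}+C\delta\|R''\|_{H^{-1}}^2 .
\]
The coefficient of $E$ has a bounded integral. Moreover $\|N\|_2+\|Y\|_2\preceq\e^{1+\gamma}$, so $E(0)\preceq\e^{2+2\gamma}$. Gronwall's inequality and \eqref{Rb} give the claimed bounds for $\nabla^2h$, $\nabla d$ and $\nabla^2d$. The means are controlled by $\frac d{d\tau}\int h=\frac13\int hd$ and $\frac d{d\tau}\int U=\int(dU+\ff)$. The $L^\infty$ bounds follow from \eqref{log}.
\end{proof}

\section{Chapman--Enskog-type Expansion and Remainder Estimate}

\subsection{The remainder equation}
Let $\phi=(M-\mu)/\sqrt\mu$, $g^a=(G+H)/\sqrt\mu$ and $\mathcal L=L-2\Gamma(\phi,\cdot)$. The operator $\mathcal L$ takes values in $\cN^\perp$. It vanishes on $\mu^{-1/2}M\operatorname{span}\{1,v,|v|^2\}$. Let $\Pi$ be the projection onto the latter space along $\cN^\perp$. With $\mathcal T=\TT+\delta^{-1}\mathcal L$,
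\begin{equation}\label{rem}
\mathcal Tf_R=-\mathcal R+2\Gamma(g^a,f_R)+\delta^{-1}\Gamma(f_R,f_R),\qquad\sqrt\mu\,\mathcal R=\TT F^a-\delta^{-1}Q(F^a,F^a).
\end{equation}
Applying $J$ to \eqref{model} gives
\begin{equation}\label{dm}
\|\p\bar m\|_\infty\lesssim\fa,\quad\|\p\bar m\|_r\lesssim\e(1+\|\omega_0\|_r),\quad\|\nabla\p\bar m\|_2\preceq\fc,\quad\|\p\bar h\|_\infty\preceq\e^{1+\gamma}.
\end{equation}
Since $\|u_0-J^2u_0\|_s\lesssim\delta\|\nabla u_0\|_s$, we also have
\begin{equation}\label{init}
\|f_R(0)\|_r\lesssim\delta\e\|\omega_0\|_r .
\end{equation}

\begin{lemma}\label{L3}
We have $\mathcal R=\mu^{-1/2}\ff\cdot\p_UM+\delta\dv\Phi+\s$, where $\Phi$ takes values in $\cN^\perp$ and
\[
\|\Phi\|_r\lesssim\e(1+\|\omega_0\|_r),\quad\|\dv\Phi\|_2\preceq\fc,\quad\sup\|\s\|_2\preceq\delta\e^{1+\gamma},\quad\int\|\s\|_2\,d\tau\preceq\delta\e .
\]
\end{lemma}
\begin{proof}
Call a term negligible if its $L^2$ norm is $\preceq\delta\e\fa+\delta^2\|\nabla^2\bar d\|_2$. Write $\simeq$ for equality modulo such terms. By Lemmas \ref{L1} and \ref{L2}, negligible terms satisfy the bounds required of $\s$. Examples are $\delta|\p\bar m|^2$, $\delta|\bar m|(|\nabla^2\bar h|+|\nabla\bar d|)$ and $\delta\nabla\ff$.

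Apply $J$ to \eqref{model} and to the equation for $d$. Use $\|a-Ja\|_\infty\lesssim\delta\|\nabla a\|_\infty$ and
\[
\|[J,a]y\|_2+\delta\|[J,a]\nabla y\|_2\lesssim\delta\|\nabla a\|_\infty\|y\|_2 .
\]
Dropping the bars for the rest of the proof, we find
\[
Dh+bd\simeq\alpha\delta\Delta h,\qquad DU+\nabla h\simeq\delta\zeta\nabla^\perp\Omega+\alpha\delta\nabla d+\ff,\qquad\delta Dd\simeq-\delta\Delta h .
\]
We have $Q(M,H)=0$. By \eqref{CE} and a direct computation of $\TT M$,
\[
\sqrt\mu\,\mathcal R=(Dh+bd)\big(\rho'\p_\rho M+\tfrac25\p_\Theta M\big)+(DU+\nabla h)\cdot\p_UM+\delta\TT(G+H)-\delta Q(G+H,G+H).
\]
The last term is negligible.

The integrals of $\TT G$ against $1$, $v-U$ and $\frac12|v-U|^2$ are $0$, $\dv\Sigma$ and $\dv\mathbf q+\Sigma:\nabla U$. Also
\[
\delta\,\mu^{-1/2}\TT H\simeq\delta\,\mu^{-1/2}\big(Dd+(v-U)\cdot\nabla d\big)(c_1\p_\rho M+c_2\p_\Theta M).
\]
Thus $\sqrt\mu\,\Pi\mathcal R=y_\rho\p_\rho M+y_U\cdot\p_UM+y_\Theta\p_\Theta M$, where
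\begin{align*}
y_\rho&\simeq\rho'(Dh+bd)+\delta c_1Dd\simeq\delta\big(\tfrac35\alpha-c_1\big)\Delta h=0,\\
y_U&\simeq DU+\nabla h-\delta\zeta\big(\nabla^\perp\Omega+\tfrac43\nabla d\big)+\delta\big(c_1\Theta/\rho+c_2\big)\nabla d\\
&\simeq\ff+\delta\big(\alpha-\tfrac43\eta(1)+c_1+c_2\big)\nabla d=\ff,\\
y_\Theta&\simeq\tfrac25(Dh+bd)+\delta c_2Dd-\frac{2\delta k}{3\rho}\Delta\Theta\simeq\delta\big(\tfrac25\alpha-c_2-\tfrac4{15}k(1)\big)\Delta h=0 .
\end{align*}
Finally write $g^a=\sum_i\mathcal G_i(m,v)\p_im$, and put $\Phi_i=(I-\Pi)\mathcal G_i\TT m$. Then $(I-\Pi)\mathcal R\simeq\delta\dv\Phi$. The bounds for $\Phi$ follow from \eqref{dm}.
\end{proof}

\subsection{Linear estimates}
The first estimate is the double Duhamel argument of Vidav and Guo \cite{Vi,Guo}.

\begin{lemma}\label{L4}
There is a dyadic constant $C_1\ge1$ such that every solution of $\TT f+\delta^{-1}Lf=\delta^{-1}\s$ that is bounded in $X$ satisfies
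\[
\sup\|f\|_X\lesssim\|f(0)\|_X+\sup\|\nu^{-1}\s\|_X+\sup\|P_{\le C_1/\delta}f\|_{W^{1,r}} .
\]
\end{lemma}
\begin{proof}
Let
\[
\mathcal Vy(\tau)=\delta^{-1}\int_0^\tau e^{-\nu\tau'/\delta}y(\tau-\tau',x-v\tau',v)\,d\tau' .
\]
Then $f=f^0+\mathcal V\mathbf Kf^0+\mathcal V\mathbf K\mathcal V\mathbf Kf$, where $f^0$ is controlled by the first two terms of the claim. Fix $\iota>0$. By \eqref{ker}, we may replace $\mathbf k$ by a kernel in $C_c^\infty$ and restrict the inner time integral to $\tau'\ge\iota\delta$, at the cost of $C\iota\sup\|f\|_X$.

The new kernel maps $W^{1,r}_xL^2_v$ to $X$. This handles $P_{\le C_1/\delta}f$. For the other part of $f$, the integral in the intermediate velocity is a convolution in $x$. Its kernel $\Psi$ satisfies $\delta\|\nabla\Psi\|_{L^1}\le C_\iota e^{-c\tau'/\delta}$. That part therefore contributes at most $C_\iota C_1^{-1}\sup\|f\|_X$. Choose $\iota$ small and then $C_1$ large.
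\end{proof}

We next build an energy adapted to $M$ but equivalent to the fixed $L^2$ norm. Put
\[
\w=1+\mathbf 1_{|v|\le n}(\mu/M-1),\qquad\text{so that}\qquad|\w-1|\preceq\e .
\]
Let $Z$ be the multiplier with symbol $\min\{\delta|\xi|,1\}$. Write $g=(I-\Pi)f$ and
\[
\mathcal D[f]=\delta^{-1}\big(\|g\|_{2,+}^2+\|Z\PP f\|_2^2\big).
\]

\begin{lemma}\label{L5}
There is a quadratic form $\mathcal E[f]\sim\|f\|_2^2$ with the following property. If $\mathcal Tf=\s_0+\s_1$ with $\s_1\in\cN^\perp$, then
\[
\mathcal E'+c\mathcal D\le\frac12\iint f^2\,\TT\w+\iint\w f\s_0+C\delta\big(\|\s_0\|_{2,-}^2+\|\s_1\|_{2,-}^2+\|f\|_2^2\big).
\]
\end{lemma}
\begin{proof}
We have $(\mu/M)\Pi f\in\cN$, and $|\w\Pi f-(\mu/M)\Pi f|_+\lesssim e^{-n^2/10}|f|_0\le\delta^2|f|_0$. Hence
\[
|\langle y,\w f\rangle|\lesssim|y|_-\big(|g|_++\delta^2|f|_0\big)\qquad\text{for }y\in\cN^\perp .
\]
Also $\langle\mathcal Lg,\w g\rangle\gtrsim|g|_+^2$, by perturbation from $L$. Multiplying the equation by $\w f$ gives the claim for $\frac12\iint\w f^2$, with only the first half of $\mathcal D$.

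For the second half we use Kawashima's compensating function \cite{Ka,Gl}. For each unit vector $\hat\xi$, this is a skew-adjoint operator $\mathcal S(\hat\xi)$ of finite rank, built from polynomials times $\sqrt\mu$ and uniformly bounded, such that
\[
\operatorname{Re}\langle\mathcal S(\hat\xi)(v\cdot\hat\xi)y,y\rangle\ge c|\PP y|_0^2-C|(I-\PP)y|_+^2 .
\]
Let $\mathcal I=\frac12\sum_{\xi\ne0}\frac{Z(\xi)^2}{\delta|\xi|}\langle-i\mathcal S(\xi/|\xi|)\hat f,\hat f\rangle$. Then $|\mathcal I|\lesssim\|f\|_2^2$ and
\[
\mathcal I'\le-\frac c\delta\|Z\PP f\|_2^2+\frac C\delta\|Z(I-\PP)f\|_{2,+}^2+C\|Zf\|_2\|\s_0+\s_1-\delta^{-1}\mathcal Lg\|_{2,-}.
\]
Now $(I-\PP)f=g+(\Pi-\PP)\PP f$, and $\Pi-\PP$ is a smooth function of $\bar m$ vanishing at $0$. Splitting $y=Jy+(1-J)y$ shows that
\[
\|Z(ay)\|_2\lesssim\|a\|_\infty\|Zy\|_2+\delta\|\nabla a\|_\infty\|y\|_2 .
\]
Therefore $\|Z(I-\PP)f\|_{2,+}\lesssim\|g\|_{2,+}+\|\bar m\|_\infty\|Z\PP f\|_2+\delta\|f\|_2$. It remains to add a small multiple of $\mathcal I$ to $\frac12\iint\w f^2$.
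\end{proof}

Fix $\lambda_*\in2^{\mathbb Z}/\delta$ with $\delta\lambda_*^2\sim\e^{\gamma/2}$.

\begin{lemma}\label{L6}
Let $\lambda_*\le\lambda\le2C_1/\delta$, and let $f$ have frequencies in $\lambda/2\le|\xi|\le2\lambda$. Suppose that $\mathcal Tf=\s_0+\s_1+\s_2$ with $\s_1,\s_2\in\cN^\perp$. Then
\[
\sup\lambda\|f\|_r\lesssim(\delta\lambda)^{\frac2r-1}\big(\lambda\|f(0)\|_r+\sup\|\s_2\|_{r,-}\big)+\delta^{-1}\sup\|\s_0\|_{2,-}+\lambda^{1-\frac2r}\sup\|\s_1\|_{2,-}.
\]
The same holds with $\mathcal L$ replaced by $L$.
\end{lemma}
\begin{proof}
Let $\ell^{-1}=c_*\delta\lambda^2$, with $c_*$ a small constant. If $\ell\ge1$, put $\chi=1$. Otherwise let $\chi$ be the periodization of $\chi_0(x/\ell)$. Here $\chi_0$ is the convolution of $(1+|x|^2)^{-3/2}$ with a nonnegative Schwartz function whose Fourier transform is supported in the unit ball. In both cases
\[
|\nabla\chi|\lesssim\chi/\ell,\qquad\|\chi\|_2\lesssim\ell^{1-2/r}\|\chi\|_r .
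\]
With $\chi_y=\chi(\cdot-y)$, the product $\chi_yf$ has frequencies comparable to $\lambda$. Thus $\mathcal D[\chi_yf]\gtrsim\delta\lambda^2\|\chi_yf\|_{2,+}^2$.

Apply Lemma \ref{L5} to $\chi_yf$. The additional source $(v\cdot\nabla\chi_y)f$ is absorbed because $c_*$ is small. The first term on the right is absorbed because $|\TT\w|\preceq\e^\gamma\ll\delta\lambda^2$. We obtain
\[
\mathcal E[\chi_yf]'+c\delta\lambda^2\mathcal E[\chi_yf]\lesssim(\delta\lambda^2)^{-1}\|\chi_y\s_0\|_{2,-}^2+\delta\|\chi_y(\s_1+\s_2)\|_{2,-}^2 .
\]
Put $[f]=\big\|\|\chi_yf\|_2\big\|_{L^r_y}$. Integrating in time and taking the $L^{r/2}_y$ norm, we get
\[
[f(\tau)]\lesssim[f(0)]+(\delta\lambda^2)^{-1}\sup[\nu^{-1/2}\s_0]+\lambda^{-1}\sup[\nu^{-1/2}(\s_1+\s_2)] .
\]
By Young's inequality, any function $a$ satisfies $[a]\le\|\chi\|_2\|a\|_r$ and $[a]\le\|\chi\|_r\|a\|_2$. By Fubini's theorem and Bernstein's inequality, $\|\chi\|_r\|f\|_r\lesssim\lambda^{1-2/r}[f]$. Since $\lambda\ell\sim(\delta\lambda)^{-1}$, the claim follows. For $L$, take $\bar m=0$ in the argument.
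\end{proof}

\subsection{Remainder Estimate}

\begin{lemma}\label{L7}
We have $\|f_R\|_{2,+}\preceq\delta\e$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{L5} to \eqref{rem}, with $\s_0=-\mu^{-1/2}\ff\cdot\p_UM-\s$ and $g=(I-\Pi)f_R$.

\textit{Step 1. The growth term.} By \eqref{dm},
\[
\TT\w=-\mathbf 1_{|v|\le n}\frac\mu M\TT\log M=-\mathbf 1_{|v|\le n}\,\underline v\cdot\TT\bar U+O\big(K^C(\e^{1+\gamma}+\e\fa)\big).
\]
Write $f_R=f_\circ+j\cdot\underline v\sqrt\mu+(I-\PP)f_R$. The function $f_\circ$ is invariant under rotations of $\underline v$. So the integral in $v$ of $\mathbf 1_{|v|\le n}(\underline v\cdot\TT\bar U)f_\circ^2$ is $O(|\bar d||f_R|_0^2)$. Also $|(I-\PP)f_R|_0\lesssim|g|_0+|\bar m||f_R|_0$. Therefore
\[
\iint f_R^2\,\TT\w\le Cn^2\fa\big(\|j\|_2+\|g\|_2\big)\|f_R\|_2+K^C(\e^{1+\gamma}+\e\fa)\|f_R\|_2^2 .
\]
The part containing $g$ is absorbed by $\mathcal D$, up to an error of the same form as the last term. The part containing $j$ is at most
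\[
\e K^{20}\|j\|_2^2+C\e^{-1}K^{-12}\fa^2\|f_R\|_2^2 .
\]

\textit{Step 2. The feedback.} We have
\[
-\iint\w f_R\,\mu^{-1/2}\ff\cdot\p_UM=-\e K^{20}\|\mathbb P_\Lambda j\|_2^2+O(K^C\e^2)\|f_R\|_2^2 ,
\]
and $\delta\|\ff\|_2^2\preceq\e^2\|f_R\|_2^2$. This cancels the low frequencies of $\e K^{20}\|j\|_2^2$. The high frequencies satisfy
\[
\e K^{20}\|(1-\mathbb P_\Lambda)j\|_2^2\le\e K^{20}(\delta\Lambda)^{-2}\|Zj\|_2^2\lesssim K^{-2}\mathcal D .
\]

\textit{Step 3. The collision terms.} By \eqref{Gam}, $\delta\|\Gamma(g^a,f_R)\|_{2,-}^2\lesssim\delta\|f_R\|_2^2+\delta^2\mathcal D$. Next, $|f_R|_+\lesssim|g|_++|(1-J)\PP f_R|_0+|J\PP f_R|_0$. With Ladyzhenskaya's inequality this gives
\begin{align*}
\delta^{-1}\|\Gamma(f_R,f_R)\|_{2,-}^2&\lesssim\|f_R\|_\infty^2\mathcal D+\delta^{-1}\|J\PP f_R\|_4^4\\
&\lesssim\big(\|f_R\|_\infty^2+\delta^{-2}\|f_R\|_2^2\big)\mathcal D+\delta^{-1}\|f_R\|_2^4 .
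\end{align*}
By \eqref{A}, this is at most $o(1)\mathcal D+C\delta\|f_R\|_2^2$.

\textit{Step 4. Conclusion.} We have shown that
\[
\mathcal E'\le\mathfrak g\,\mathcal E+C\|\s\|_2\,\mathcal E^{1/2}+C\delta\|\s\|_2^2+C\delta^3\|\dv\Phi\|_2^2,
\]
where $\mathfrak g=C\e^{-1}K^{-12}\fa^2+C\delta+K^C(\e^{1+\gamma}+\e\fa)$. By \eqref{abounds}, $\int\mathfrak g\,d\tau\lesssim1$. Lemma \ref{L3} and \eqref{init} now give $\|f_R\|_2\preceq\delta\e$. Finally, $|f_R|\lesssim e^{-|v|^2/8}$ pointwise, so $\|f_R\|_{2,+}\lesssim\sqrt n\|f_R\|_2+e^{-n^2/10}$.
\end{proof}

\begin{proposition}\label{main}
Assume \eqref{H} and $\e\le\e_0(r,T)$. Then $F$ and $m$ exist on $[0,T/\e]$, and all the preceding estimates hold there. Moreover $\|f\|_X\lesssim\e(1+\|\omega_0\|_r)$ and $\|u_B^\e-U/\e\|_2\preceq\e$. For dyadic $\theta\in[\e^{1/4},1/2]$,
\begin{equation}\label{W1r}
\begin{split}
\frac1\e\big\|f-P_{\le\theta/\delta}U\cdot\underline v\sqrt\mu\big\|_{W^{1,r}}\lesssim{}&\theta^{2/r}(1+\|\omega_0\|_r)\\
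&+\theta^{-2}\big(\|(1-P_{\le\theta/(2\delta)})\omega_0\|_r+\e^{\gamma/3}\big).
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
\textit{Step 1. Frequencies below $1/\delta$.} Apply Lemma \ref{L6} to $P_\lambda f_R$, with
\begin{gather*}
\s_0=-P_\lambda(\mu^{-1/2}\ff\cdot\p_UM+\s),\qquad\s_2=-\delta P_\lambda\dv\Phi,\\
\s_1=\delta^{-1}[\mathcal L,P_\lambda]f_R+2P_\lambda\Gamma(g^a,f_R)+\delta^{-1}P_\lambda\Gamma(f_R,f_R).
\end{gather*}
Lemmas \ref{L3} and \ref{L7} give $\|\s_0\|_2\preceq\delta\e^{1+\gamma}$. Lemma \ref{L3} and \eqref{init} give
\[
\lambda\|P_\lambda f_R(0)\|_r+\|\s_2\|_r\lesssim\delta\lambda\,\e(1+\|\omega_0\|_r).
\]
The commutator is an average of $\Gamma(\phi(x)-\phi(y),f_R(y))$ against the kernel of $P_\lambda$. So the first two terms of $\s_1$ have norm $\lesssim\fa(\delta\lambda)^{-1}\|f_R\|_{2,+}\preceq\lambda^{-1}\e^{1+\gamma}$. For the third term use Bernstein's inequality from $L^s$ to $L^2$, where $1/s=1/2+1/r$:
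\[
\delta^{-1}\|P_\lambda\Gamma(f_R,f_R)\|_{2,-}\lesssim\delta^{-1}\lambda^{\frac2r-1}\|f_R\|_{2,+}\|\nabla f_R\|_{r,+}\preceq\lambda^{\frac2r-1}\e^{7/4}.
\]
Here we used \eqref{A} and $\|\phi+\delta g^a\|_X\lesssim\|m\|_{W^{1,r}}$. Thus
\[
\lambda\|P_\lambda f_R\|_r\lesssim(\delta\lambda)^{2/r}\e(1+\|\omega_0\|_r)+K^C\e^{1+\gamma}.
\]
There are $O(n)$ such frequencies. The lower ones satisfy $\|P_{\le\lambda_*}f_R\|_{W^{1,r}}\lesssim\lambda_*^2\|f_R\|_2\preceq\e^{1+\gamma/2}$. Summing, for dyadic $\theta\in[\e^{1/4},C_1]$ we obtain
\begin{equation}\label{low}
\|P_{\le\theta/\delta}f_R\|_{W^{1,r}}\lesssim\e\theta^{2/r}(1+\|\omega_0\|_r)+\e^{1+\gamma/3}.
\end{equation}

\textit{Step 2. Continuation.} Apply Lemma \ref{L4} to \eqref{feq}, and use \eqref{low} with $\theta=C_1$. This gives $\|f\|_X\lesssim\e(1+\|\omega_0\|_r)+\sup\|f\|_X^2$, hence $\|f\|_X\lesssim\e(1+\|\omega_0\|_r)$. Together with Lemmas \ref{L1}, \ref{L2} and \ref{L7}, this improves each inequality in \eqref{A} by a factor tending to zero. The improved inequalities hold at $\tau=0$. The first three quantities in \eqref{A} are continuous in time, and the fourth is controlled by local existence. So \eqref{A} holds on $[0,T/\e]$. The bound for $u_B^\e$ follows from \eqref{exp} and Lemma \ref{L7}.

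\textit{Step 3. Frequencies near and above $1/\delta$.} We have $f(0)=\e u_0\cdot\underline v\sqrt\mu+O_X(\e^2K^2)$. For $\theta/\delta<\lambda\le2C_1/\delta$, apply Lemma \ref{L6} to $P_\lambda f$, with the operator $L$ and the source $\s_2=\delta^{-1}P_\lambda\Gamma(f,f)$. This source satisfies $\|\s_2\|_{r,-}\lesssim(\delta\lambda)^{-1}\|f\|_X^2$. Apply Lemma \ref{L4} to $(1-P_{\le2C_1/\delta})f$, for which its last term vanishes. Summing the results,
\[
\|(1-P_{\le\theta/\delta})f\|_{W^{1,r}}\lesssim\theta^{-2}\big(\e\|(1-P_{\le\theta/(2\delta)})\omega_0\|_r+\e^2K^2\big).
\]
Finally, $\|\phi-\bar U\cdot\underline v\sqrt\mu\|_{W^{1,r}}\preceq\e^{1+\gamma}$ and $\delta\|P_{\le\theta/\delta}g^a\|_{W^{1,r}}\lesssim\theta\|\nabla m\|_r$. With \eqref{low} and $P_{\le\theta/\delta}J=P_{\le\theta/\delta}$, this proves \eqref{W1r}.
\end{proof}

\section{Vorticity Convergence of the approximate solutions}

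We return to the time $t$. Assume \eqref{H} for a family of data, with $\kappa\to0$. Put
\[
\omega^\e=\Omega/\e,\qquad u^\e=\mathbf b*\omega^\e,\qquad a^\e=U/\e-u^\e .
\]
By Lemma \ref{L2}, $\|a^\e\|_{W^{1,r}}\preceq\e^\gamma$. By \eqref{FP} and \eqref{force},
\begin{align}
\p_t\omega^\e+\dv((u^\e+a^\e)\omega^\e)&=\kappa\Delta(\zeta\omega^\e)+O_{L^\infty}(\e^{1/2}),\label{om}\\
\p_tu^\e+\mathbb P(u^\e\cdot\nabla u^\e)&=\kappa\nabla^\perp(\zeta\omega^\e)+O_{L^2}(\e^{\gamma/2}),\label{ue}
\end{align}
where $\mathbb P$ is the Leray projector. We adapt arguments from the inviscid limit \cite{CNSS,CCS,NSW}.

\begin{proposition}\label{conv}
Suppose that $\omega^\e(0)\to\omega_0$ in $L^\pp$, $1\le\pp<\infty$, and that $u^\e(0)$ is bounded in $L^2$. Then, along a subsequence, $\omega^\e$ converges in $C([0,T];L^\pp)$ to a Lagrangian solution with datum $\omega_0$.
\end{proposition}
\begin{proof}
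\textit{Step 1. Compactness.} The viscous term in \eqref{ue} dissipates energy, so $u^\e$ is bounded in $L^\infty_tL^2_x$. By \eqref{Ls}, $\omega^\e$ is bounded in $L^\infty_tL^1_x$. By \eqref{ue}, $\p_tu^\e$ is bounded in a negative Sobolev space. Hence, along a subsequence, $u^\e\to u$ in $C([0,T];L^s)$ for all $s<2$.

For smooth $\varphi_0$, let $\varphi^\e$ solve the homogeneous linear equation in \eqref{om} with datum $\varphi_0$. By \eqref{Ls}, for each fixed $s<\infty$,
\begin{equation}\label{split}
\sup_t\|\varphi^\e\|_s\le\|\varphi_0\|_s+o(1),\qquad\sup_t\|\omega^\e-\varphi^\e\|_\pp\le\|\omega_0-\varphi_0\|_\pp+o(1).
\end{equation}
In particular $\omega^\e$ is equi-integrable, and $\omega=\curl u\in L^\infty_tL^\pp_x$. The family $\varphi^\e$ is weakly equicontinuous in time. Each of its weak limits $\varphi$ is a bounded solution of $\p_t\varphi+\dv(u\varphi)=0$ with datum $\varphi_0$.

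\textit{Step 2. Identification.} The field $u$ has a unique regular Lagrangian flow $\mathsf X$, which is invertible and preserves measure \cite{DL,BC}; see \cite{KL} for the periodic case. We claim that $\varphi(t)=\varphi_0\circ\mathsf X(t)^{-1}$. This is in \cite{DL} for $\pp>1$, and in \cite{CNSS} for $\pp=1$ in the plane. The following argument applies on the torus.

Split $\omega=\omega'+\omega''$, with $\|\omega'\|_{L^1_{t,x}}\le\iota$ and $\omega''$ bounded. Let $k_\lambda(x)=|x|^{-1}(\lambda+|x|)^{-1}$. The bounds $|\mathbf b|\lesssim|x|^{-1}$ and $|\nabla\mathbf b|\lesssim|x|^{-2}$ give
\[
\frac{|u(x)-u(y)|}{\lambda+|x-y|}\lesssim W(x)+W(y),\qquad W=k_\lambda*|\omega'|+\mathrm M\nabla(\mathbf b*\omega''),
\]
where $\mathrm M$ is the maximal function. Moreover $\|W\|_{L^1_{t,x}}\le C\iota\log(1/\lambda)+C_\iota$.

After adding a constant, $\varphi$ is positive. By the superposition principle \cite[Theorem 8.2.1]{AGS}, $\varphi(t)$ is the time-$t$ marginal of a measure on integral curves $y(\cdot)$ of $u$. The integral of $\log(1+|y(t)-\mathsf X(t,y(0))|/\lambda)$ against this measure is $\lesssim\|W\|_{L^1_{t,x}}$. Divide by $\log(1/\lambda)$, and let $\lambda\to0$ and then $\iota\to0$. We get $y(t)=\mathsf X(t,y(0))$ almost surely, which proves the claim.

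\textit{Step 3. Strong convergence.} Now $\varphi\in C([0,T];L^2)$ and $\|\varphi(t)\|_2=\|\varphi_0\|_2$. By \eqref{split}, $\varphi^\e\to\varphi$ in $C([0,T];L^2)$. By interpolation the same holds in $C([0,T];L^\pp)$. Letting $\varphi_0\to\omega_0$ in \eqref{split}, we conclude that $\omega^\e\to\omega_0\circ\mathsf X^{-1}$ in $C([0,T];L^\pp)$.
\end{proof}

\section{Proof of the Main theorems}

\begin{theorem}\label{T1}
There is an absolute constant $c_0>0$ with the following property. Let $T>0$, $\kappa(\e)\to0$ and $F^\e(0)=M_{1,\e u_0^\e,1}$, where $u_0^\e=\mathbf b*\omega_0^\e$. Assume one of the following.
\begin{enumerate}
\item[(a)] $2<\pp<\infty$, $\omega_0^\e=\omega_0\in L^\pp$, and $\kappa\ge\e^{c_0(\pp-2)}$.
\item[(b)] $1\le\pp<\infty$, $\omega_0^\e=\omega_0$, $\sup_{s\ge1}\|\omega_0\|_s/s<\infty$, and $\kappa\ge\exp(-\e^{-c_0})$.
\item[(c)] $1\le\pp<\infty$, $\omega_0\in L^\pp$, $\mathbf b*\omega_0\in L^2$, and $\kappa\ge\exp(-\e^{-c_0})$. Here $\omega_0^\e$ is the standard mollification of $\omega_0$ at a scale $\beta\to0$ with $\beta\ge\e^{c_0}$.
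\end{enumerate}
Then, for small $\e$, \eqref{B} has a nonnegative solution $F^\e$ on $[0,T]$. Every sequence $\e\to0$ has a subsequence along which
\[
\sup_{t\le T}\|\omega_B^\e-\omega\|_\pp\to0
\]
for a Lagrangian solution $\omega$ of \eqref{Eu} with datum $\omega_0$. If $\pp>1$, then also
\[
\sup_{t\le T}\Big\|\frac{F^\e-\mu}{\e\sqrt\mu}-u\cdot\underline v\sqrt\mu\Big\|_{W^{1,\pp}}\to0 .
\]
Suppose that in \textup{(c)} $\omega_0$ is instead the sum of a nonnegative measure and an integrable function. Then $F^\e$ still exists on $[0,T]$. Along a subsequence, $u_B^\e$ converges in $C([0,T];L^s)$, $s<2$, to a weak solution of the Euler equations.
\end{theorem}
\begin{proof}
Take $c_0=\sigma/6$. In case (a) choose $p=r=\pp$. Since $\gamma\ge(\pp-2)/(2\pp)$, hypothesis \eqref{H} holds. In cases (b) and (c) choose $r=\max\{\pp,4\}$ and $p=\max\{r,\log(1/\kappa)\}$. Then $K=\e^{-3c_0}$, $p\le\e^{-c_0}$ and $\kappa^{-1/p}\le e$. Also $\|\omega_0^\e\|_p\le C\e^{-2c_0}$, so \eqref{H} holds again. Propositions \ref{main} and \ref{conv} apply.

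In cases (a) and (b), the right side of \eqref{W1r} tends to zero if we let $\e\to0$ and then $\theta\to0$. In case (c) take $\theta\sim\e^{1/16}$. The term containing $1-P_{\le\theta/(2\delta)}$ is $O(\theta^{-3}\delta\beta^{-3})$. The first term is $O(\theta^{2/\pp})$ if $\pp\ge4$, and $O(\theta^{1/2}K)$ otherwise. So the right side again tends to zero.

By Proposition \ref{conv}, $P_{\le\theta/\delta}\omega^\e\to\omega$ in $C([0,T];L^\pp)$. Also $a^\e\to0$ in $W^{1,r}$. Taking the curl of the velocity moment in \eqref{W1r} proves the first limit. The Calder\'on--Zygmund inequality gives the second.

For measure data, take $r=4$. Step 1 of Proposition \ref{conv} still gives compactness of $u^\e$ and a bound in $L^2$. We have $J\omega_0^\e-\omega_0^\e\to0$ uniformly. By linearity of \eqref{FP}, $\omega^\e$ is the sum of a nonnegative function bounded in $L^1$ and an equi-integrable function, uniformly in time. Under these conditions the concentration-cancellation theorem of Delort \cite{De,VW} allows passage to the limit in \eqref{ue}.
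\end{proof}

Let $\Xi$ be $1$ or a product $\log s\,\log\log s\cdots$ of finitely many successive iterated logarithms, as in \cite{Yu,KL}.

\begin{theorem}\label{T2}
In case \textup{(b)}, suppose that $\|\omega_0\|_s\le C\,\Xi(s)$ for large $s$. Let $u$ be the unique Euler solution. Then $\sup_{t\le T}\|u_B^\e-u\|_2^2\lesssim y_\e$, where
\[
\int_{\kappa+\e^{1/4}}^{y_\e}\frac{dy}{y\log(1/y)\,\Xi(\log(1/y))}=C(\omega_0)T .
\]
For $\omega_0\in L^\infty$ this reads $y_\e=(\kappa+\e^{1/4})^{e^{-C(\omega_0)T}}$. If moreover $\omega_0\in B^s_{2,\infty}$ for some $s>0$, then
\[
\sup_{t\le T}\|\omega_B^\e-\omega\|_2\le C(\kappa+\e)^a
\]
for some $a>0$. The constants depend on $\omega_0$ and $T$.
\end{theorem}
\begin{proof}
Take $r=4$ and follow Yudovich \cite{Yu}. The difference $w=u^\e-u$ is bounded, and $\omega^\e$ is bounded in $L^2$. By \eqref{ue}, for large $s'$,
\[
\frac d{dt}\|w\|_2^2\le2\int|\nabla u||w|^2+C(\kappa+\e^{1/4})\le Cs'\Xi(s')\|w\|_2^{2-2/s'}+C(\kappa+\e^{1/4}).
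\]
Put $y=\|w\|_2^2+\frac12(\kappa+\e^{1/4})$ and choose $s'=\log(1/y)$. Integration gives $y\le y_\e$. Proposition \ref{main} and the bound for $a^\e$ transfer this to $u_B^\e$.

If $\omega_0\in L^\infty\cap B^s_{2,\infty}$, then $\omega\in L^\infty(0,T;H^{s_1})$ for some $s_1\in(0,1)$, by \cite{CDE}. Using \eqref{Ls} and conservation of $\|\omega\|_2$,
\[
\|\omega^\e-\omega\|_2^2=\|\omega^\e\|_2^2-\|\omega\|_2^2-2\int(\omega^\e-\omega)\omega\lesssim\e^{1/8}+\|w\|_2^{s_1}.
\]
Also $\|(1-P_{\le\lambda})\omega(t)\|_4\lesssim\lambda^{-s_1/2}$. Apply \eqref{W1r} with $\theta$ a small power of $\e$.
\end{proof}

The last proof uses a weighted-moment argument for singularity formation, which goes back to Sideris and Rammaha \cite{Si,Ra}. For exponential weights see \cite{JZ}, and for related ill-posedness of compressible flow see \cite{ACY}.

\begin{theorem}\label{T3}
Let $2<\pp<8/3$. There are $\omega_0\in L^\pp$, $c_*>0$ and $q_1<\infty$ such that, for small $\e$ and all $\kappa\le\e^{q_1}$, no solution of \eqref{B} with $F(0)=M_{1,\e u_0,1}$ satisfies
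\[
\sup_{0\le t\le\e}\big\|(F-\mu)/\sqrt\mu\big\|_{W^{1,\pp}}\le c_* .
\]
\end{theorem}
\begin{proof}
Fix a divergence-free $\mathsf u\in C_c^\infty(B_1)$ with $\int x^\perp\cdot\mathsf u\ne0$. Choose disjoint balls $B(x_i,2^{-i-3})$ in $\T^2$, $i\ge1$. Put
\[
u_0=\sum_i2^{-i}\ell_i^{1-2/\pp}\,\mathsf u\Big(\frac{x-x_i}{\ell_i}\Big),\qquad\ell_i=2^{-10i/(8/\pp-3)}.
\]
Then $u_0\in W^{1,\pp}$. Given $\e$, choose $i$ with $2^{-i}\sim\e$, and take $x_i$ as the origin. Write $\ell=\ell_i$ and $\mathsf m=\e2^{-i}\ell^{1-2/\pp}$. Both are comparable to fixed powers of $\e$, and $\ell\mathsf m^{-4}\sim\e^2$. By the choice of $q_1$, any fixed positive power of $\delta$ occurring below is much smaller than $\ell\mathsf m^8$. Suppose that the stated bound holds, and use the time $\tau\in[0,1]$.

\textit{Step 1. Approximate isentropic flow.} Let $(\rho,U,\Theta)$ now be the density, velocity and temperature of $F$, and let $M$ be their Maxwellian. By the conservation laws, $\|\p(\rho,U,\Theta)\|_\pp\lesssim1$. Put $\phi=(M-\mu)/\sqrt\mu$. The function $g=(F-M)/\sqrt\mu\in\cN^\perp$ solves
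\[
\TT g+\delta^{-1}Lg=\delta^{-1}\Gamma(2\phi+g,g)-\mu^{-1/2}\TT M,\qquad g(0)=0 .
\]
For small $c_*$, the energy estimate and \eqref{Gam} give $\|g\|_2\lesssim\delta$.

The entropy $\varsigma=\log(\Theta^{3/2}/\rho)$ satisfies $\rho\Theta D\varsigma=-\dv\mathbf q-\Sigma:\nabla U$. Here the stress and heat flux of $F-M$ obey $|\Sigma|+|\mathbf q|\lesssim|g|_0$. Integration by parts gives $\frac d{d\tau}\int\rho\varsigma^2\lesssim\delta$. Hence $\rho$ and the planar part of $U$ solve
\[
\p_\tau\rho+\dv(\rho U)=0,\qquad\p_\tau(\rho U)+\dv(\rho U\otimes U+\rho^{5/3}I+R)=0,
\]
with $R$ symmetric, $\|R\|_2\lesssim\delta^{1/2}$ and $\|R\|_{W^{1,\pp}}\lesssim1$. By interpolation, $\|R\|_\infty\lesssim\delta^a$ for some $a=a(\pp)>0$.

\textit{Step 2. Finite speed.} Let $c_s=\sqrt{5/3}$ and $\mathsf e=\frac12\rho|U|^2+\frac32(\rho^{5/3}-1)-\frac52(\rho-1)$. Then
\[
\p_\tau\mathsf e+\dv\big(U(\mathsf e+\rho^{5/3}-1)\big)=-U\cdot\dv R .
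\]
The flux is at most $(c_s+C|(\rho-1,U)|)\mathsf e$. For $\tau\le C_*\e^2$, with $C_*$ a large constant, consider the annulus
\[
\mathcal O_\tau=\{\ell+(c_s+\ell)\tau\le|x|\le2^{-i-3}-(c_s+\ell)\tau\}.
\]
Initially $\mathsf e=0$ on it. As long as $|(\rho-1,U)|\le c\ell$ on $\mathcal O_\tau$, the boundary terms have a good sign. The divergence theorem then gives $\int_{\mathcal O_\tau}\mathsf e\lesssim\delta^a$. Since $(\rho,U)$ is uniformly H\"older continuous, it follows that $|(\rho-1,U)|\lesssim\delta^{a'}\ll\ell$ on $\mathcal O_\tau$, for some $a'=a'(\pp)\in(0,a]$. By continuity this bound holds for all $\tau\le C_*\e^2$.

\textit{Step 3. Blow-up.} Rescale $x$ and $\tau$ by $\ell$, so that the initial velocity near the origin is $\mathsf m\mathsf u$. Let $\chi=\chi_0(|x|-c_s\tau)$, where $\chi_0$ is a smooth cutoff equal to $1$ below $2$ and to $0$ above $3$. The derivatives of $\chi$ are supported in the rescaled annulus. With $\Psi=e^{x_1}+e^{x_2}$, put
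\[
W(\tau)=e^{-c_s\tau}\int\big(c_s(\rho-1)\Psi+\rho U\cdot\nabla\Psi\big)\chi\,dx .
\]
Then $W(0)=0$. We have $\Delta\Psi=\Psi$ and $e^{-c_s\tau}\int_{|x|\le c_s\tau+3}\Psi\lesssim(1+\tau)^{1/2}$. Therefore
\[
W'=e^{-c_s\tau}\int\Big(\sum_{l=1}^2\rho U_l^2e^{x_l}+\big(\rho^{5/3}-1-c_s^2(\rho-1)\big)\Psi\Big)\chi\,dx+O\big(\delta^{a'}(1+\tau)^{1/2}\big).
\]
The angular momentum $\int\rho\,x^\perp\cdot U\chi$ is initially comparable to $\mathsf m$. It changes by $O(\delta^{a'})$ for $\tau\le1$. Hence $W'\gtrsim\mathsf m^2$ on $[0,1]$, and $W(1)\gtrsim\mathsf m^2$. For $\tau\ge1$, convexity of $\rho^{5/3}$ and the Cauchy--Schwarz inequality give
\[
W'\ge c\tau^{-1/2}W^2-C\delta^{a'}\tau^{1/2}.
\]
Since $\delta^{a'}\ll\mathsf m^8$, the last term is absorbed for $\tau\lesssim\mathsf m^{-4}$. So $W$ blows up at a rescaled time $\lesssim\mathsf m^{-4}$. In the original variables this is a time $\tau\lesssim\ell\mathsf m^{-4}\sim\e^2$, which lies in the interval of Step 2 if $C_*$ is large. But $\rho$ and $U$ are bounded there, a contradiction.
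\end{proof}

\end{document}
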